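# Model companions and acylindrical actions on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Sklinos proved that the theory of nonabelian free groups has no model companion. We prove an obstruction to model companions that applies to every non-elementary acylindrical action on a hyperbolic space. We use it to determine exactly which subgroups of hyperbolic groups, and which right-angled Artin groups, have a model companion. We also show that mapping class groups have none, and we reduce the question for relatively hyperbolic groups and free products to their peripheral subgroups and factors. In contrast, some acylindrically hyperbolic groups do have a model companion.

## 1. Introduction

A *model companion* of a theory is a model complete theory with the same universal consequences. Call a group $G$ *companionable* if $\mathrm{Th}(G)$ has a model companion. This depends only on the universal theory of $G$. We write $G\equiv_\forall H$ for universal equivalence.

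### Previous results

The theory of all groups has no model companion (Eklof–Sabbagh [ES]). Kharlampovich and Sklinos [KS] proved that nonabelian free groups, and hence nonabelian limit groups, are not companionable. All these groups share one universal theory. This is the strongest result I know for negatively curved groups, although I could not search the literature. On the positive side, split semisimple groups over model complete fields are model complete (Hoffmann–Kowalski–Tran–Ye [HKTY]).

The proof in [KS] combines formal solutions, which go back to Merzlyakov [Me], with uniform small cancellation on trees [CGN]. André and Fruchter [AF] constructed formal solutions over all acylindrically hyperbolic groups. That alone cannot extend [KS] to this class, since the extension is false by Theorem B(7) below.

### New results

A *system* is a finite conjunction of equations and inequations. For a finite set or tuple $S$ of isometries of $X$, put
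$$L(S)=\inf_{o\in X}\max_{s\in S}d(o,so).$$

**Theorem A.** *Let $G$ act acylindrically and non-elementarily on a geodesic hyperbolic space. There is a constant $\Delta$ with the following property. Let $\Omega\subseteq G$, possibly empty, and suppose that the theory of $G$ with constants for $\Omega$ has a model companion. Then every system with coefficients in $\Omega$ that is solvable in $G$ has a solution $\bar s$ in $G$ with all entries elliptic and $L(\bar s)\le\Delta$.*

There is no assumption on torsion, finite generation, finite normal subgroups or equational noetherianity. The theorem of [KS] is the case of a free group acting on its Cayley tree, with the system $s\neq1$.

**Theorem B.**

1. *A subgroup of a hyperbolic group is companionable if and only if it is virtually cyclic (possibly finite).*
2. *Let $G$ be finitely generated, non-elementary and hyperbolic relative to $P_1,\dots,P_n$. Then $G$ is companionable if and only if $G\equiv_\forall P_i$ for some companionable $P_i$. If each $P_i$ satisfies a nontrivial law, then no non-elementary subgroup of $G$ is companionable.*
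3. *Let $G$ act acylindrically, non-elementarily and without inversions on a simplicial tree with finitely many vertex orbits. Then $G$ is companionable if and only if it is universally equivalent to a companionable vertex group. This applies to every free product of two nontrivial groups other than $C_2*C_2$.*
4. *No finite-index subgroup of the mapping class group of an orientable surface of genus $g$ with $p$ punctures is companionable, provided $3g-3+p\ge1$.*
5. *A finitely generated right-angled Artin group is companionable if and only if it is abelian.*
6. *Every acylindrically hyperbolic group $G$ has an element $h$ such that $\mathrm{Th}(G,h)$ has no model companion.*
7. *For every algebraically closed field $k$, the acylindrically hyperbolic group $\mathrm{PGL}_2(k)*\mathbb Z$ is companionable.*

In (2), a subgroup is *non-elementary* if it is not virtually cyclic and contains an infinite-order element not conjugate into any $P_i$. By (7), the companionable case of (3) does occur, and the constant in (6) cannot be omitted. I do not settle whether a finitely generated acylindrically hyperbolic group can be companionable.

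### Method and credit

The main tool is Theorem C in §4. It gives formal solutions at a test element whose word length is bounded uniformly over all finite sets of large displacement that generate a non-elementary subgroup.

The use of nonsquares comes from [KS]. Inserting a new letter at a subword that no equation cuts is Merzlyakov's idea. Projections between axes come from Bestvina–Bromberg–Fujiwara [BBF]. Lemmas 3.2–3.4 are versions of results of Bestvina–Bromberg–Fujiwara–Sisto [BBFS], and we prove them in the form needed here.

## 2. Preliminaries

In §§2–5, $G$ acts acylindrically on a geodesic $\delta$-hyperbolic space $X$. That is, for every $\varepsilon$ there are $R,N'$ such that at most $N'$ elements move each of two given points at distance at least $R$ by at most $\varepsilon$. A constant is *uniform* if it depends only on this action. Constants implicit in $O(\cdot)$ are uniform. We write $\ell(u)$ for stable translation length.

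We use three known results.

**(F1)** Every element is elliptic or loxodromic, and the translation lengths of loxodromic elements have a positive lower bound [Bo]. A subgroup containing a loxodromic element is virtually cyclic or non-elementary. In the latter case it contains a nonabelian free group [Os2].

**(F2)** For loxodromic $h$, the stabilizer $E(h)$ of its pair of fixed points in $\partial X$ is the unique maximal virtually cyclic subgroup containing $h$ [DGO, §6]. The subgroup $E^+(h)$ fixing both points has the form $T\rtimes\mathbb Z$ with $T$ finite.

**(F3)** There is $c_0=c_0(\delta)$ such that every finite symmetric set $S\ni1$ of isometries satisfies $\max_{u\in S^2}\ell(u)\ge L(S)-c_0$. This is the Bochi-type inequality of [BF]. It does not require acylindricity.

We also use two standard facts of hyperbolic geometry, with constants depending only on $\delta$. Join the fixed points of a loxodromic $h$ by a $(1,O(1))$-quasigeodesic $\gamma:\mathbb R\to X$. Call $A=E(h)\gamma(\mathbb R)$ its *axis*.

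**(H1)** The set $A$ is at Hausdorff distance $O(1)$ from $\gamma$. For each $u\in E^+(h)$ there is a sign such that $d(u\gamma(t),\gamma(t\pm\ell(u)))=O(1)$ for all $t$.

**(H2)** Put $\pi_A(p)=\{p'\in A:d(p,p')\le d(p,A)+1\}$. There is $c=c(\delta)$ such that, if $p'\in\pi_A(p)$, $q'\in\pi_A(q)$ and $d(p',q')>c$, then every geodesic $[p,q]$ passes within $c$ of $p'$ and $q'$, and
$$d(p,q)\ge d(p,p')+d(p',q')+d(q',q)-c.$$

**Lemma 2.1.** *There is a uniform integer $N$ bounding $|T|$ in (F2). Put $e=(N!)^2$. Then $E^+(h)$ centralizes $h^e$, every other element of $E(h)$ inverts $h^e$, and $E(h)$ satisfies the law $[u^{2e},v^2]=1$.*

*Proof.* By (H1), elements of $T$ move all points of $\gamma$ by $O(1)$. Acylindricity therefore bounds $|T|$.

Let $y\in E^+(h)$ and $\tau\in T$. Then $y^{N!}$ centralizes $T$, and $(y\tau)^{N!}\in y^{N!}T$. Hence
$$(y\tau)^e=y^e.\tag{1}$$
A conjugate of $y$ by an element of $E^+(h)$ lies in $yT$. A conjugate by any other element of $E(h)$ lies in $y^{-1}T$. The assertions follow from (1), since all squares in $E(h)$ lie in $E^+(h)$. ∎

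Fix $\Delta\ge1$ such that $L>\Delta$ implies $L-c_0\ge(L+1)/2>c$. Call a finite set $S\subseteq G$ *large* if $1\in S=S^{-1}$, $L(S)>\Delta$, and $\langle S\rangle$ is not virtually cyclic.

## 3. Paths of axes

Fix a large set $S$ and put $\lambda=L(S)+1$. By (F3), choose $h_0\in S^2$ with $\lambda/2\le\ell(h_0)\le2\lambda$. Put
$$h=h_0^e,\qquad E=E(h_0),\qquad E^+=E^+(h_0),$$
and choose $g\in S\setminus E$.

Let $A$ be the axis of $h_0$, and let $\mathbf Y$ be its set of $G$-translates. The stabilizer of $A$ is $E$. For $Y\in\mathbf Y$ and $Z,W\in\mathbf Y\setminus\{Y\}$, put
$$d_Y(Z,W)=\operatorname{diam}\bigl(\pi_Y(Z)\cup\pi_Y(W)\bigr).$$
These functions are symmetric and $G$-invariant, and satisfy the triangle inequality. We write $d(Z,W)$ for the infimum of distances between points of $Z$ and $W$.

**Lemma 3.1.** *There is a uniform $C$ such that, with $\theta=C\lambda$:*

- (a) $d_Y(Z,Z)\le\theta$;
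- (b) *if $d_Y(Z,W)>\theta$, then $d(Z,Y)+1\le d(Z,W)$;*
- (c) *$d_Y(A,sA)\le\theta$ for $s\in S$ and $Y\ne A,sA$;*
- (d) *$\bigl|d_A(B,h^nB')-|n|\ell(h)\bigr|\le\theta$ for $B,B'\in\{gA,g^{-1}A\}$ and $n\in\mathbb Z$.*

*Proof.* Suppose $\pi_A(vA)$ contains two points at distance $D>c$. By (H1) and (H2), $\gamma$ and $v\gamma$ stay $O(1)$-close along a segment of length $D-O(1)$. Choose $h_1=vh_0^{\pm1}v^{-1}$ translating along this segment in the same direction as $h_0$.

Apply (H1) to the $i$-th powers. It shows that $h_0^{-i}h_1^i$ moves the points of an initial subsegment of length $D-i\ell(h_0)-O(1)$ by at most a uniform $\varepsilon$, independent of $i\geq 0$. Let $R,N'$ be the acylindricity constants for $\varepsilon$. If $D>R+N'\ell(h_0)+O(1)$, two of these elements with $0\le i\le N'$ coincide. Then $h_0^j=h_1^j$ for some $j\neq0$, so $v\in E$. Thus projections between distinct axes have diameter at most some $\beta=O(\lambda)$. This gives (a).

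If $d_Y(Z,W)>2\beta+c$, apply (H2) to arbitrary points of $Z$ and $W$ and take the infimum. This gives
$$d(Z,W)\ge d(Z,Y)+d_Y(Z,W)-2\beta-c,\tag{2}$$
which proves (b).

Choose $o_0$ moved at most $\lambda$ by $S$, and let $o\in\pi_A(o_0)$. Since $d(o,h_0o)>c$, (H2) gives $2\lambda\ge d(o_0,h_0o_0)\ge2d(o_0,o)$. So $d(o,so)\le3\lambda$ for $s\in S$. In particular $d(A,sA)\le3\lambda$, and (2) gives (c).

It also follows that $\pi_A(g^{\pm1}A)$ lies within $6\lambda+1+\beta$ of $o$. Finally, $d(o,h^no)=|n|\ell(h)+O(1)$ by (H1). This gives (d). ∎

By (b), for distinct $Y,Z,W$,
$$d_Y(Z,W)>\theta\ \Longrightarrow\ d_W(Z,Y)\le\theta\ \text{ and }\ d_Z(Y,W)\le\theta.\tag{3}$$
Next we enlarge the projections so that these estimates become equalities. Put $\kappa=8\theta$.

**Lemma 3.2.** *There is an equivariant family of sets $\Pi_Y(Z)\supseteq\pi_Y(Z)$ of diameter at most $2\theta$ such that $D_Y(Z,W)=\operatorname{diam}(\Pi_Y(Z)\cup\Pi_Y(W))$ satisfies*
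$$D_Y(Z,W)>\kappa\ \Longrightarrow\ Z\ne W,\quad \Pi_Z(Y)=\Pi_Z(W),\quad \Pi_W(Y)=\Pi_W(Z).\tag{4}$$

Note that $D_Y$ satisfies the triangle inequality and $d_Y\le D_Y\le d_Y+4\theta$.

*Proof.* Fix $Y$. Form a graph on $\mathbf Y\setminus\{Y\}$ by joining distinct $Z,W$ when $d_Z(Y,W)>4\theta$ or $d_W(Y,Z)>4\theta$.

*Claim.* If $\mathcal C$ is a finite connected set of vertices and $R\in\mathcal C$ minimizes $d(Y,\cdot)$, then $d_R(Y,W)>2\theta$ for all $W\in\mathcal C\setminus\{R\}$.

We use induction on $|\mathcal C|$. By minimality and Lemma 3.1(b),
$$d_Z(Y,R)\le\theta\qquad(Z\in\mathcal C\setminus\{R\}).\tag{5}$$
Let $\mathcal C'$ be a component of $\mathcal C\setminus\{R\}$, and let $R'\in\mathcal C'$ be nearest to $Y$. For $W\in\mathcal C'\setminus\{R'\}$, induction and (5) give $d_{R'}(R,W)>\theta$. Hence $d_R(R',W)\le\theta$ by (3). This last bound also holds for $W=R'$.

Some $W_0\in\mathcal C'$ is adjacent to $R$, and (5) forces $d_R(Y,W_0)>4\theta$. The triangle inequality gives $d_R(Y,W)>2\theta$ for all $W\in\mathcal C'$. This proves the claim.

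By the claim and (3), $d_Y(R,W)\le\theta$ for all $W\in\mathcal C$. So any two vertices in one component of the graph have $d_Y\le2\theta$. Define $\Pi_Y(Z)$ as the union of the sets $\pi_Y(Z')$, for $Z'$ in the component of $Z$.

If $D_Y(Z,W)>8\theta$, then $d_Y(Z,W)>4\theta$. So $Z\neq W$, and $Y,W$ are adjacent in the graph associated with $Z$. This and the symmetric statement give (4). ∎

Define
$$I(Z,W)=\{Y\ne Z,W: D_Y(Z,W)>2\kappa\}.$$
For distinct $Y,Y'\in I(Z,W)$, write $Y<Y'$ if $D_Y(Z,Y')>\kappa$. Two applications of (4) give
$$Y<Y'\ \Longrightarrow\ \Pi_{Y'}(Y)=\Pi_{Y'}(Z)\ \text{ and }\ \Pi_Y(Y')=\Pi_Y(W).\tag{6}$$
If $Y<Y'$ fails, then $D_Y(Y',W)>\kappa$. In that case $\Pi_{Y'}(Y)=\Pi_{Y'}(W)$, so $Y'<Y$. Moreover, Lemma 3.1(b) shows that $Y<Y'$ implies
$$d(Z,Y)+1\le d(Z,Y')\le d(Z,W).$$
Thus $<$ is a linear order and $I(Z,W)$ is finite.

We regard $I(Z,W)$ as a sequence, and denote reversal by a bar. The construction is equivariant, and (6) gives $I(W,Z)=\overline{I(Z,W)}$. The sequence $I(Z,Z)$ is empty. By Lemma 3.1(c), so is $I(A,sA)$ for $s\in S$.

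**Lemma 3.3 (tripods).** *For $Z_1,Z_2,Z_3\in\mathbf Y$ there are sequences $Q_1,Q_2,Q_3$ such that, for $i\neq j$,*
$$I(Z_i,Z_j)=Q_i\,R_{ij}\,\overline{Q_j},$$
*where $R_{ij}$ has at most three terms.*

*Proof.* If $Z_1=Z_2$, take $Q_1,Q_2$ empty and $Q_3=I(Z_3,Z_1)$. So assume the $Z_i$ are distinct. Put
$$Q_1=\{Y\in I(Z_1,Z_2)\cap I(Z_1,Z_3):\Pi_Y(Z_2)=\Pi_Y(Z_3)\},$$
and define $Q_2,Q_3$ symmetrically. These sets are disjoint, since at a common element all three projections would agree. The two orders on $Q_1$ agree, since both are defined using only $Z_1$.

Suppose $Y'<Y$ in $I(Z_1,Z_2)$ and $Y\in Q_1$. By (6), $D_Y(Y',Z_3)=D_Y(Z_1,Z_3)>2\kappa$. Hence $Y'\neq Z_3$ and
$$\Pi_{Y'}(Z_3)=\Pi_{Y'}(Y)=\Pi_{Y'}(Z_2).$$
So $Y'\in Q_1$. By symmetry, each $Q_i$ is an initial segment of each $I(Z_i,Z_j)$.

Now let $Y'<Y<Y''$ be terms of $I(Z_1,Z_2)$ different from $Z_3$. By (6), $D_Y(Y',Y'')>2\kappa$. So $D_Y(Y',Z_3)>\kappa$ or $D_Y(Y'',Z_3)>\kappa$. As above, this gives $Y'\in Q_1$ or $Y''\in Q_2$. Thus $R_{12}$ has at most two terms other than $Z_3$. ∎

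For a sequence $Z_0,\dots,Z_m$ with consecutive terms distinct, call $D_{Z_l}(Z_{l-1},Z_{l+1})$, for $0<l<m$, its *angles*.

**Lemma 3.4 (chains).** *If all angles exceed $2\kappa$, then the $Z_i$ are distinct. If in addition every $I(Z_i,Z_{i+1})$ is empty, then $I(Z_0,Z_m)=(Z_1,\dots,Z_{m-1})$.*

*Proof.* We show by induction on $j-i\geq1$ that
$$Z_i\ne Z_j,\qquad \Pi_{Z_i}(Z_j)=\Pi_{Z_i}(Z_{i+1}),\qquad \Pi_{Z_j}(Z_i)=\Pi_{Z_j}(Z_{j-1}).$$
For $i<l<j$, the induction hypothesis shows that $D_{Z_l}(Z_i,Z_j)$ is the angle at $Z_l$. Applying (4) with $l=i+1$ and $l=j-1$ completes the step. It follows that $Z_1,\dots,Z_{m-1}$ occur in $I(Z_0,Z_m)$ in this order.

Let $Y$ differ from all the $Z_i$. For $0<l<m$, one of $D_{Z_l}(Y,Z_0)$ and $D_{Z_l}(Y,Z_m)$ exceeds $\kappa$. So every $\Pi_Y(Z_l)$ equals $\Pi_Y(Z_0)$ or $\Pi_Y(Z_m)$. Consequently $D_Y(Z_0,Z_m)=D_Y(Z_i,Z_{i+1})$ for some $i$. Under the additional hypothesis this is at most $2\kappa$. ∎

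## 4. Uniform formal solutions

**Theorem C.** *For every $k\ge1$ there is a word $w_k(p,q)$, depending only on $k$ and the action and having even exponent sums, with the following property. For every large $S$ there are $h_0\in S^2$, $g\in S$ and a finite subgroup $K\le G$ such that*
$$x=w_k(h_0,g),\qquad \Gamma=\langle G,t\mid [t,K]=1\rangle$$
*satisfy:*

- (i) *Every finite subset of $\Gamma$ is mapped injectively by some retraction $\Gamma\to G$.*
- (ii) *Given at most $k$ pairs $(u,v)\in G^2$, there is an injective map of sets $\Phi:G\to\Gamma$ that fixes $S$ pointwise, sends $x$ to $t$, and satisfies $\Phi(uv)=\Phi(u)\Phi(v)$ for the given pairs.*

*Proof.* Keep the notation of §3.

**Step 1: the finite group.** Put $K_j=\bigcap_{i=0}^jg^iE^+g^{-i}$. Since $g\notin E$, the group $K_1$ contains no loxodromic element. So $|K_1|\le N$, and $K_j=K_{j+1}$ for some $1\le j\le N$.

Since $K_{j+1}=K_j\cap gK_jg^{-1}$, the element $g$ normalizes this $K_j$, and the chain is constant from there on. Put $K=K_N$. It is normalized by $g$ and centralized by $h$ and $g^{N!}$. Also
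$$K=\bigcap_{i=0}^Ng^iE^+g^{-i}=\bigcap_{i=0}^Ng^{-i}E^+g^{i}.\tag{7}$$

**Step 2: proof of (i).** First consider a product
$$y_\nu=a_0h^{j_1\nu}a_1\cdots h^{j_l\nu}a_l,\qquad l\ge1,\quad j_i\ne0,\quad a_1,\dots,a_{l-1}\notin E.\tag{8}$$
We claim that $y_\nu\neq1$ for all large $\nu$. The set $\mathbf Y$ is infinite by Lemma 3.1(d), so we can choose $B\in\mathbf Y$ with $a_0^{-1}B\ne A\ne a_lB$. Consider the sequence
$$B,\quad a_0A,\quad a_0h^{j_1\nu}a_1A,\quad\dots,\quad a_0h^{j_1\nu}\cdots a_{l-1}A,\quad y_\nu B.$$
Each angle has the form $D_A(Z,h^{j_i\nu}W)$ with $Z,W\neq A$ fixed, so it tends to infinity. Lemma 3.4 gives $y_\nu B\ne B$ for large $\nu$.

Fix a multiple $n\ge2N+2$ of $N!$, and put
$$f_\nu=(h^\nu g)^nh^{2\nu}.$$
This element centralizes $K$, so $t\mapsto f_\nu$ defines a retraction $\Gamma\to G$. It suffices to show that each element of $\Gamma\setminus G$ has nontrivial image for all large $\nu$.

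Write such an element as a reduced HNN word and substitute $f_\nu$ for $t$. Each $f_\nu^{\pm1}$ consists of $n+1$ powers of $h$, separated by letters $g^{\pm1}\notin E$. We simplify the junctions between consecutive copies as follows.

*Equal signs.* At $f_\nu af_\nu$, do nothing if $a\notin E$. If $a\in E$, replace $h^{2\nu}ah^\nu$ by $h^{(2\pm1)\nu}a$, and merge $a$ with the following $g$. Note that $ag\notin E$. Treat $f_\nu^{-1}af_\nu^{-1}$ in the same way.

*Opposite signs.* At $f_\nu^{-1}af_\nu$ we have $a\notin K$. By (7), there is a least $j\in\{0,\dots,N\}$ with $a'=g^{-j}ag^j\notin E^+$. Cancelling $j$ powers of $h$ on each side leaves $h^{-\nu}a'h^\nu$. If $a'\notin E$, stop. Otherwise $a'$ inverts $h$, so rewrite this as $h^{-2\nu}a'$ and merge $a'$ with the following $g$. Treat $f_\nu af_\nu^{-1}$ in the same way, using the other intersection in (7).

Each junction uses at most $N+1$ powers from each adjacent copy. Since $n+1\ge2N+3$, the junctions do not interfere with each other. The result has the form (8), with data independent of $\nu$. This proves (i).

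**Step 3: the word.** Put $r=N+3$. Fix an even integer $b\ge50C$, so that $b\ell(h)\ge25\theta$. Fix a multiple $m$ of $2\cdot N!$ with
$$m-r>3k(r+2).$$
Define
$$w_k(p,q)=qp^{eb}\,qp^{2eb}\cdots qp^{meb}.$$
This word is independent of $S$ and has even exponent sums.

Put $u_0=1$, $u_i=u_{i-1}gh^{bi}$ and $Y_i=u_iA$. Then $x=u_m$, and $x$ centralizes $K$ because $N!$ divides $m$. The angle at $Y_i$ is
$$\alpha_i=D_A(g^{-1}A,h^{bi}gA).$$
By Lemma 3.1(d), $|\alpha_i-bi\ell(h)|\le5\theta$. Hence $2\kappa<\alpha_1<\dots<\alpha_{m-1}$. Each pair $(Y_i,Y_{i+1})$ is a translate of $(A,gA)$, so Lemma 3.4 gives
$$I(A,xA)=(Y_1,\dots,Y_{m-1}).$$

A *window* of a sequence is a block of $r$ consecutive terms. A window has at least two angles, and its list of angles is $G$-invariant. Since the $\alpha_i$ increase strictly, we obtain:

$(*)$ The $m-r$ windows of $I(A,xA)$ and their reverses lie in pairwise distinct $G$-orbits.

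**Step 4: the stabilizer of each of these windows lies in $K$.** Suppose $s$ fixes every term of such a window, and put $s_l=u_l^{-1}su_l$. If $Y_l$ is an interior term of the window, then $s_l$ fixes $h^{-bl}g^{-1}A$, $A$ and $gA$.

If $s_l\notin E^+$, it inverts $h$, so it sends $h^{-bl}gA$ to $h^{bl}gA$. Lemma 3.1(d) then gives
$$\theta\ge d_A(h^{-bl}g^{-1}A,h^{-bl}gA)=d_A(h^{-bl}g^{-1}A,h^{bl}gA)\ge2bl\,\ell(h)-\theta,$$
which is false. So $s_l\in E^+$ for all $N+1$ interior indices.

These elements commute with $h$, so $s_{l+1}=g^{-1}s_lg$ for consecutive interior indices. For the first interior index $l$, (7) now gives $s_l\in K$. Since $u_l$ normalizes $K$, we get $s\in K$.

**Step 5: proof of (ii).** For each given pair $(u,v)$, apply Lemma 3.3 to $(A,uA,uvA)$. Call a window of one of the three sides $Q_iR_{ij}\overline{Q_j}$ *exceptional* if it lies neither within $Q_i$ nor within $\overline{Q_j}$. Each side has at most $r+2$ exceptional windows, so there are at most $3k(r+2)$ in total.

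By $(*)$ and the choice of $m$, some window $\mu$ of $I(A,xA)$ has the property that $G\mu\cup G\bar\mu$ contains no exceptional window.

Put $z=tx^{-1}\in\Gamma$, which centralizes $K$. Define $\zeta:\mathbf Y^r\to\Gamma$ by
$$\zeta(u\mu)=uzu^{-1},\qquad\zeta(u\bar\mu)=uz^{-1}u^{-1}\qquad(u\in G),$$
and $\zeta=1$ elsewhere. This is well defined by $(*)$ and Step 4.

For a finite sequence $Q$, let $\omega(Q)$ be the product of the values of $\zeta$ on its windows, taken in order. Then
$$\omega(\bar Q)=\omega(Q)^{-1},\qquad \omega(uQ)=u\,\omega(Q)\,u^{-1}.$$
Define
$$\Phi(u)=\omega(I(A,uA))\,u.$$

In each of our triangles, $\zeta$ is trivial on the exceptional windows. So $\omega(I(Z_i,Z_j))=\omega(Q_i)\omega(Q_j)^{-1}$. For each given pair it follows that
$$\Phi(u)\Phi(v)=\omega(I(A,uA))\,\omega(I(uA,uvA))\,uv=\omega(I(A,uvA))\,uv=\Phi(uv).$$

By $(*)$, $\Phi(x)=zx=t$. For $s\in S$, the sequence $I(A,sA)$ is empty, so $\Phi(s)=s$. Finally, the retraction $t\mapsto x$ kills $z$, so it is a left inverse of $\Phi$. Hence $\Phi$ is injective. ∎

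## 5. Proof of Theorem A

The auxiliary group $H$ in the next lemma is needed only for right-angled Artin groups.

**Lemma 5.1.** *For every existential formula $\varphi(y,\bar p)$ there is $k$, depending only on $\varphi$, such that the following holds for $S$ and $x$ as in Theorem C.*

- (a) *The element $x$ is not a square in $G$.*
- (b) *Let $H$ be a group, let $a\in H$, and take parameters $\bar p$ in $S\times H$. If $(x,a^2)$ satisfies $\varphi(y,\bar p)$ in $G\times H$, then so does some square of $G\times H$.*

*Proof.* By adding quantified variables, write $\varphi$ as a disjunction of existentially quantified conjunctions of conditions $uv=w$, $u=1$, $u=v$ and $u\neq v$ on variables. Let $k\geq1$ bound the number of conditions of the first kind in each disjunct.

(a) If $x=u^2$, Theorem C(ii) gives $t=\Phi(u)^2$. This is impossible, as the exponent sum of $t$ shows.

(b) Choose witnesses for $\varphi((x,a^2),\bar p)$, and choose $\Phi$ preserving the relevant products of their first coordinates. The injection $\Phi\times\mathrm{id}_H$ shows that $\varphi((t,a^2),\bar p)$ holds in $\Gamma\times H$.

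The endomorphism of $\Gamma$ fixing $G$ and sending $t$ to $t^2$ is injective by Britton's lemma. So $\varphi((t,a)^2,\bar p)$ also holds in $\Gamma\times H$. By Theorem C(i), some retraction onto $G\times H$ is injective on the finitely many elements involved. Applying it proves (b). ∎

*Proof of Theorem A.* Let $U$ be the model companion. By model completeness, there is an existential formula $\varphi(y)$, involving finitely many constants from $\Omega$, that defines the nonsquares in all models of $U$. The universal sentence $\forall y\,\neg\varphi(y^2)$ follows from $U$. Hence
$$\text{no square of }G\text{ satisfies }\varphi\text{ in }G.\tag{9}$$

Suppose $\chi(\bar s)$ is a solvable system, each of whose solutions has a loxodromic entry or satisfies $L(\bar s)>\Delta$. Enlarge $\chi$ by adding:

- variables equal to $s_i^n$, where $n\ell(u)>\Delta$ for every loxodromic $u$;
- variables equal to the constants occurring in $\varphi$;
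- two variables $u,v$ subject to $[u^{2e},v^2]\ne1$.

By (F1), such an $n$ exists and the enlarged system is solvable. For each of its solutions $\bar s$, the set $S=\{1\}\cup\{s_i^{\pm1}\}_i$ has $L(S)>\Delta$. By (F3), $\langle S\rangle$ contains a loxodromic element. By (F2) and Lemma 2.1, the added inequation prevents $\langle S\rangle$ from being virtually cyclic. So $S$ is large.

Take $k$ from Lemma 5.1. Let $\mathcal W$ be the finite set of words $w_k(p,q)$, where $p,q$ range over words in $\bar s$ of lengths at most two and one respectively. Consider the existential sentence
$$\exists\bar s\,\Bigl(\chi(\bar s)\wedge\bigwedge_{w\in\mathcal W}\bigl(\varphi(w(\bar s))\vee\exists y\;y^2=w(\bar s)\bigr)\Bigr).\tag{10}$$

The group $G$, with its constants, embeds in a model of $U$. That model satisfies (10), because each of its elements is a square or satisfies $\varphi$. It also satisfies the universal theory of $G$. Therefore (10) holds in $G$.

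Apply Theorem C to the large set given by a witness of (10) in $G$. The resulting element $x$ is one of the $w(\bar s)$. It is not a square by Lemma 5.1(a), so it satisfies $\varphi$. Lemma 5.1(b), with $H=1$, now contradicts (9). ∎

Adding variables for many distinct elements, and then for inverses and products, gives the following consequence.

**Corollary 5.2.** *Let $G$ be as in Theorem A and companionable, and let $B\in\mathbb N$. Every existential sentence true in $G$ has witnesses in a finite symmetric set $S\ni1$ such that $|S|>B$ and all elements of $S^2$ are elliptic.*

## 6. Proof of Theorem B

### (1) Subgroups of hyperbolic groups

A subgroup that is not virtually cyclic acts acylindrically and non-elementarily on a Cayley graph of the ambient hyperbolic group. If it were companionable, Corollary 5.2 and (F3) would give sets $S$ of arbitrarily large cardinality with $L(S)\le c_0$. This is impossible, since every such set is conjugate into a fixed finite ball.

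Finite groups have model complete theories. It remains to construct a model companion for an infinite virtually cyclic group $G$.

Let $T$ be its maximal finite normal subgroup. There is a subgroup $T\rtimes\langle y\rangle$ of index at most two, and all elements outside it have squares in $T$. Put $n=2(|T|!)^2$ and $a=y^n$. By the computation giving equation (1), the set of $n$-th powers in $G$ is exactly $\langle a\rangle$.

An endomorphism $\sigma$ therefore satisfies $\sigma(a)=a^{d(\sigma)}$ for some integer $d(\sigma)$. It is injective exactly when it kills neither $a$ nor any nontrivial element of $T$. So the images of a fixed generating tuple under injective endomorphisms are the solutions of a system $\chi(\bar s)$.

Let $\mathcal P$ be the set of primes dividing $d(\sigma)$ for some injective $\sigma$. Choose an injective $\tau$ for which the image of $\tau(G)$ in $G/\langle a\rangle$ has the least possible order $q$. Let $v_1,\dots,v_q\in\tau(G)$ represent this image. By minimality, the elements $\sigma(v_i)$ remain distinct modulo $\langle a\rangle$ for every injective $\sigma$.

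Write $y$ and the $v_i$ as words in the generators. Then $G$ satisfies universal sentences expressing the following.

$(\dagger)$ If $\chi(\bar s)$ holds, then $v_i(\bar s)^{-1}v_j(\bar s)$ is not an $n$-th power for $i\ne j$, and $y(\bar s)^n$ is not an $np$-th power for any prime $p\notin\mathcal P$.

Let $M$ be the direct limit of a sequence $G\to G\to\cdots$ of injective endomorphisms in which each one occurs infinitely often. Then $M\equiv_\forall G$. The $n$-th powers in $M$ form a normal subgroup isomorphic to $\mathbb Z[1/p:p\in\mathcal P]$, on which each element acts by $\pm1$. Its index is at most $q$, since $\tau$ occurs infinitely often.

We show that $\mathrm{Th}(M)$ is model complete. Let $M_1\subseteq M_2$ be models, and let $B_1\subseteq B_2$ be their subgroups of $n$-th powers. These are elementarily equivalent torsion-free abelian groups.

Choose a solution $\bar s$ of $\chi$ in $M_1$. By $(\dagger)$, the $v_i(\bar s)$ form a transversal both for $B_1$ in $M_1$ and for $B_2$ in $M_2$.

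The map $B_1/pB_1\to B_2/pB_2$ is injective for every prime $p$. Indeed, for $p\in\mathcal P$ its domain is trivial. For other $p$, both groups have order $p$ and the map is nonzero by $(\dagger)$. Hence $B_1$ is pure in $B_2$. A pure embedding between elementarily equivalent abelian groups is elementary [Pr, Ch. 2], so $B_1\preceq B_2$.

The common transversal interprets $M_i$ in $B_i$ as $B_i\times\{1,\dots,q\}$. The two interpretations use the same signs for the action and the same extension cocycle, whose values lie in $B_1$. Hence $M_1\preceq M_2$. ∎

### (2) Relatively hyperbolic groups

The action on the relative Cayley graph is acylindrical [Os2, §5]. Its loxodromic elements are the infinite-order elements not conjugate into any $P_i$ [Os1].

The group $G$ also acts properly on its hyperbolic cusped space $X'$ [GM]. This action is cocompact outside an invariant family of disjoint horoballs, whose stabilizers are the conjugates of the $P_i$. Elements elliptic on the relative Cayley graph have translation length zero on $X'$.

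Let $H\le G$ be non-elementary and companionable. Take an existential sentence true in $H$, and let $S\subseteq H$ be given by Corollary 5.2. By (F3), $S$ moves some point of $X'$ by at most a constant $D$ depending only on $X'$.

If that point lies at depth greater than $D$ in a horoball, then $S$ stabilizes the horoball. Otherwise, properness and cocompactness bound $|S|$ independently of $S$, and we exclude this case by taking $B$ large. Thus every existential sentence true in $H$ is true in some $P_i$.

There are finitely many $P_i$, and existential sentences are closed under conjunction. So a single $P_i$ satisfies all existential sentences true in $H$. This $P_i$ satisfies no nontrivial law, since $H$ contains a nonabelian free group. If $H=G$, then $P_i\equiv_\forall G$, and so $P_i$ is companionable. The converse holds because companionability depends only on the universal theory. ∎

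### (3) Actions on trees

By Serre's lemma [Se], a set $S$ as in Corollary 5.2 fixes a vertex. So if $G$ is companionable, every existential sentence true in $G$ holds in a vertex group. Conclude as in (2). ∎

### (4) Mapping class groups

Put $\xi=3g-3+p$. If $\xi=1$, the group is non-elementary and virtually free, so (1) applies. For $\xi\ge2$ we use the following results.

- The curve graph is hyperbolic, the action is acylindrical and non-elementary, and pseudo-Anosov elements are loxodromic [MM, Bo].
- An infinite subgroup without pseudo-Anosov elements preserves a nonempty multicurve [Iv].
- Free abelian subgroups have rank at most $\xi$ [BLM].
- There is a normal subgroup $G_0$ of finite index $n$ in which roots are unique [BP].
- If a finite set generates a subgroup containing a pseudo-Anosov element, then it contains one whose word length is bounded in terms of the surface alone [Ma].

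Consider the system saying that $a_1,b_1,\dots,a_\xi,b_\xi$ are $n$-th powers and that
$$[a_i,a_j]=[a_i,b_j]=1\quad(i\ne j),\qquad[a_i,b_i]\ne1.$$
It is solvable in every finite-index subgroup, using powers of Dehn twists about the curves of a pants decomposition and about dual curves.

Any solution generates an infinite subgroup $H=\langle a_i,b_i:1\le i\le\xi\rangle\le G_0$. Suppose $H$ preserves a multicurve. Then the product $\tau$ of the twists about its components centralizes $H$.

A relation $\tau^{m_0}\prod a_i^{m_i}=1$ implies $[a_j^{m_j},b_j]=1$ for each $j\geq1$. Uniqueness of roots forces $m_j=0$, and then $m_0=0$. This gives a free abelian subgroup of rank $\xi+1$, a contradiction.

So $H$ contains a pseudo-Anosov element of bounded word length. Add variables for all words up to that length. Every solution of the enlarged system has a loxodromic entry, and Theorem A applies. ∎

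### (5) Right-angled Artin groups

Nontrivial free abelian groups have the model companion $\mathrm{Th}(\mathbb Q,+)$, and the trivial group is model complete. Let $G$ be a nonabelian right-angled Artin group. We may assume that its number $d$ of standard generators is least among right-angled Artin groups universally equivalent to it.

For a standard generator $v$, let $G_v$ be generated by the other standard generators. Write
$$G=A_0\times A_1\times\dots\times A_m,\qquad m\geq1,$$
where $A_0$ is free abelian and each other factor is defined by a graph with at least two vertices that is not a join. Let $p_i$ be the projections.

For $i\ge1$, the group $A_i$ acts acylindrically on a hyperbolic space $X_i$ so that every element not conjugate into a proper standard subgroup is loxodromic. For a connected defining graph, use the extension graph [KK]. Otherwise use the tree of a free splitting into two standard subgroups.

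By minimality of $d$, some existential sentence holds in $G$ and fails in every $G_v$. Hence there is a finite set $F\subseteq G\setminus\{1\}$ such that, if an endomorphism $\rho$ kills no element of $F$, then $\rho(G)$ embeds in no $G_v$. Add to $F$ a nontrivial commutator from each $A_i$ with $i\geq1$. Call $\rho$ *good* if it kills no element of $F$. Good endomorphisms are the solutions of a solvable system.

**Step 1.** *For every good $\rho$ there is $y\in G$, of length bounded in terms of $d$, such that $\rho(y)$ is conjugate into no $G_v$.*

A result of this kind is due to Kerr [Ke]. We give a direct proof.

Let $T_v$ be the Bass–Serre tree of $G$ as an HNN extension of $G_v$ with stable letter $v$. Edge stabilizers are conjugates of standard subgroups, so they are closed under taking roots. In particular, no element interchanges two distinct edges.

If $a$ is loxodromic on $T_v$, then each coset $\langle a\rangle b$ contains at most two elliptic elements. To see this, suppose $c_i=a^{n_i}b$ are elliptic, with $n_0<n_1<n_2$. For $i<j$, the product $c_jc_i^{-1}=a^{n_j-n_i}$ is loxodromic. So the bridge from $\mathrm{Fix}(c_i)$ to $\mathrm{Fix}(c_j)$ runs forward along the axis of $a$ and has length $(n_j-n_i)\ell(a)/2$.

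Comparing the three lengths shows that $\mathrm{Fix}(c_1)$ meets this axis in a single vertex. Since $c_1c_0^{-1}$ translates forward, $c_1$ sends the backward edge at that vertex to the forward edge. Since $c_1c_2^{-1}$ translates backward, it also sends the forward edge to the backward edge. This is impossible.

The group $\rho(G)$ fixes no vertex of $T_v$. By Serre's lemma, there is $y_v$ of length at most two with $\rho(y_v)$ loxodromic on $T_v$. Consider $y=\prod_vy_v^{n_v}$ with $1\le n_v\le2d+1$. For each $v$, the proportion of choices making $\rho(y)$ elliptic on $T_v$ is at most $2/(2d+1)$. So some choice is loxodromic on all $d$ trees.

**Step 2.** *There is a ball $S_0$ in $A_1$ such that, for every good $\rho$, some $i\ge1$ satisfies: $\rho(A_1)\le A_0\times A_i$, and $p_i\rho(S_0)$ is large for the action on $X_i$.*

For each $i\ge1$, the group $H_i=p_i\rho(G)$ contains the loxodromic element $p_i\rho(y)$. It is not cyclic, since otherwise $\rho(G)$ would embed in some $G_v$. Being torsion-free, it is therefore non-elementary. Its nontrivial normal subgroups are then non-elementary [Os2, §7], and so have trivial centralizer in $H_i$.

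The subgroups $p_i\rho(A_j)$, for $0\le j\le m$, are normal in $H_i$, commute pairwise and generate it. So exactly one is nontrivial, say the one with $j=j(i)$. Each $\rho(A_j)$ with $j\geq1$ is nonabelian, so $i\mapsto j(i)$ is a permutation of $\{1,\dots,m\}$.

Take $i$ with $j(i)=1$. Then $\rho(A_1)\le A_0\times A_i$, we have $p_i\rho(A_1)=H_i$, and $p_i\rho(p_1(y))$ is loxodromic. The length of $p_1(y)$ is bounded, so by (F1) one sufficiently big ball works for all good $\rho$.

**Step 3.** Suppose $G$ has a model companion, with $\varphi$ defining its nonsquares. Take $k$ from Lemma 5.1, and let $w_k^{(i)}$ be the word of Theorem C for $A_i$. Put
$$\mathcal W=\{w_k^{(i)}(u,v):u\in S_0^2,\ v\in S_0,\ 1\le i\le m\}.$$
The argument used for (10) gives a good $\rho$ such that every element of $\rho(\mathcal W)$ is a square or satisfies $\varphi$ in $G$.

Take $i$ from Step 2. One element of $\rho(\mathcal W)$ has as its $A_i$-coordinate the element $x$ of Theorem C. Its complementary coordinate lies in the abelian group $A_0$, and is a square because $w_k^{(i)}$ has even exponent sums. By Lemma 5.1(a), this element of $\rho(\mathcal W)$ is not a square, so it satisfies $\varphi$. Lemma 5.1(b) then contradicts (9). ∎

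### (6) One constant

Choose a non-elementary acylindrical action and a loxodromic element $h$. Apply Theorem A with $\Omega=\{h\}$ to the system $s=h$. ∎

### (7) Companionable examples

By [HKTY], the group of points of a split semisimple algebraic group over a model complete field is model complete. So $P=\mathrm{PGL}_2(k)$ is model complete, and it suffices to show that $P*\mathbb Z\equiv_\forall P$. We use the classical generic-element argument.

Let $a,b,\tau$ be algebraically independent over $k$, and let $k'$ be an algebraic closure of $k(a,b,\tau)$. Every nontrivial element of $P$ moves $\{a,b\}\subset\mathbb P^1(k')$ to a disjoint set. Conjugate over $k(a,b)$ so that these two points become $0$ and $\infty$. Every nontrivial element of $P$ is then represented by a matrix over $k(a,b)$ with four nonzero entries.

Put $u=\mathrm{diag}(\tau,\tau^{-1})$. Consider $g_1u^{n_1}\cdots g_lu^{n_l}$, where $l\geq 1$, $1\neq g_i\in P$ and $n_i\ne0$. Its trace is a Laurent polynomial in $\tau$. The coefficient of $\tau^{\sum|n_i|}$ is a product of entries of the $g_i$, so it is nonzero. The determinant does not depend on $\tau$. Hence the matrix is not scalar.

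Since $u$ has infinite order in $\mathrm{PGL}_2(k')$, we obtain
$$P\le P*\mathbb Z\hookrightarrow\mathrm{PGL}_2(k').$$
The outer groups are elementarily equivalent because $k\equiv k'$. Thus $P*\mathbb Z\equiv_\forall P$, and $\mathrm{Th}(P)$ is the required model companion. ∎
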